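\documentclass[pra,amsmath,amssymb,onecolumn]{revtex4}
\begin{document}

\title{Exact sound spectrum and viscosity of a paired 1D Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral function of the Bogoliubov-Anderson mode in the one-dimensional attractive Fermi gas exactly, for all wave numbers and couplings, at frequencies below the pair-breaking threshold. The result rests on an identity proved for any number of pairs: each density matrix element between paired Bethe states equals that of point-like bosons, multiplied by an explicit product $R\le1$. The structure factor and the viscosity are therefore bounded by those of the super Tonks-Girardeau gas, and the threshold exponents are the same. In the BCS regime, the paired states respond like point bosons for $k\ll|\gamma|n$, while at larger $k$ the threshold singularity is reduced by the factor $0.469\,|\gamma|n/k$. Near unitarity, we obtain the viscosity for all frequencies up to the binding energy.
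\end{abstract}

\maketitle

\section{Introduction}

Cold atoms in tight waveguides are among the few strongly correlated fluids that can be both tuned in the laboratory and solved exactly. A good example is the two-component Fermi gas with a contact attraction. Across a confinement induced resonance, it turns from a liquid of weakly bound pairs into a Bose gas of dimers, and the Bethe ansatz gives its excitation energies along the whole way \cite{Fuchs,Tokatly}. Bragg spectroscopy now resolves the collective modes of 1D Fermi gases \cite{Senaratne}. What it measures, however, is the dynamic structure factor $S(k,\omega)$, which involves matrix elements as well as energies.

Sound damping along this crossover was studied by Punk and Zwerger \cite{PZ}. From a self-consistent treatment of phonon collisions at long wavelengths, they obtained the zero temperature rate $\Gamma_k=\alpha_\zeta\hbar k^2/2m$, with $\alpha_\zeta=0.38$ at unitarity. It is now understood that the sound line of a 1D liquid is not a Lorentzian. It is a rectangle at small $k$, with power-law singularities at its edges \cite{Pustilnik,Pereira,RMP}. This theory is asymptotic and does not give the line at general $k$ and $\omega$. The viscosity has become a frequency dependent response function, which for spinless gases has been computed at weak coupling, strong coupling and high temperature \cite{Tanaka}.

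An exact description exists on the BEC side, where Slavnov's determinant for the Lieb-Liniger model \cite{Slavnov} gives the full structure factor \cite{Caux}. On the Fermi side the situation is less satisfactory. The pairs obey the same Bethe equations as the super Tonks-Girardeau gas of attractive bosons \cite{Chen}, whose response is known \cite{Panfil}. But this is a statement about energies only, and the wave functions differ greatly once the pairs overlap. Form factors of models with $\mathfrak{gl}(2|1)$ symmetry are known in general \cite{HLPRS,Fuksa}. For $M$ pairs they are determinants of size $3M$, whose entries become singular for bound pairs. The most recent study of the paired gas approximates its density response by that of free fermions with an effective mass \cite{Cui}.

Here we show that the density matrix elements of the paired Fermi gas are those of point bosons times a simple product, which contains the entire effect of the internal structure of the pairs. This gives the sound spectrum below the pair-breaking threshold with no expansion in $k$ or in the coupling. The identity is proved on the infinite line for any number of pairs. To pass to a large ring we use the standard string description of the Bethe states \cite{Takahashi}, in which terms exponentially small in the length are dropped.

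\section{Sound Spectrum and Viscosity of the Paired Gas}

\subsection{Paired states along the crossover}

We set $\hbar=2m=1$ and consider $N=2M$ fermions, half of each spin, with the Gaudin-Yang Hamiltonian \cite{GY}
\begin{equation}
H=-\sum_j\partial_j^2-2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0 .
\end{equation}
At density $n=N/L$ the dimensionless coupling is $\gamma=-c/n$. The binding energy of an isolated pair is $\epsilon_b=c^2/2$, and we write $k_F=\pi n/2$ and $\epsilon_F=k_F^2$. Unitarity corresponds to $1/\gamma=0$.

In a \emph{paired} state the Bethe momenta are
\begin{equation}
q_\alpha^\pm=\lambda_\alpha\pm\eta/2,\qquad \eta=-ic,\qquad \alpha=1,\dots,M .
\label{string}
\end{equation}
With $\lambda_{\alpha\beta}=\lambda_\alpha-\lambda_\beta$, the real rapidities satisfy \cite{GY,Takahashi}
\begin{equation}
2\lambda_\alpha L=2\pi I_\alpha+2\sum_\beta\arctan(\lambda_{\alpha\beta}/c),
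\label{bethe}
\end{equation}
where the $I_\alpha$ are distinct integers or half-integers. The ground state is paired, and so is every state with excitation energy below the pair-breaking gap $\Delta$ \cite{Fuchs,Takahashi}. A transition $\lambda\to\mu$ transfers the momentum $k=2\sum(\mu_\alpha-\lambda_\alpha)$ and the energy $\omega_\mu=2\sum(\mu_\alpha^2-\lambda_\alpha^2)$.

Equation (\ref{bethe}) also describes $M$ point bosons of mass $2m$ with
\begin{equation}
H_B=-\frac12\sum_\alpha\partial_\alpha^2-2c\sum_{\alpha<\beta}\delta(x_\alpha-x_\beta).
\label{HB}
\end{equation}
For $c>0$, their states with real rapidities form the super Tonks-Girardeau gas \cite{Chen}. For $c<0$, Eq.~(\ref{HB}) is the Lieb-Liniger model of the BEC side of the crossover.

A weak density wave imprinted on the ground state $|\lambda\rangle$ evolves according to the Fourier transform of
\begin{equation}
S(k,\omega)=L\sum_{\mu\ \text{of momentum}\ k}|\langle\mu|n(0)|\lambda\rangle|^2\,\delta(\omega-\omega_\mu).
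\label{S}
\end{equation}
This function thus contains all information on sound damping. We denote by $S_p$ the contribution of paired states, so that $S=S_p$ for $\omega<\Delta$. By $S_B$ we denote the sum over the same rapidities in the model (\ref{HB}), with $n$ replaced by twice the boson density $\rho$.

\subsection{Exact density matrix elements}

Our central result is that, for normalized paired states,
\begin{equation}
\langle\mu|n(0)|\lambda\rangle=2R(\mu|\lambda)\,\langle\mu|\rho(0)|\lambda\rangle_B,\qquad
R=\frac{c^{2M}\prod_{\alpha<\beta}(\lambda_{\alpha\beta}^2+c^2)(\mu_{\alpha\beta}^2+c^2)}
{\prod_{\alpha,\beta}[(\lambda_\alpha-\mu_\beta)^2+c^2]} .
\label{main}
\end{equation}
For one pair, $R=(1+k^2/4c^2)^{-1}$ is just the Fourier transform of the pair's density profile. To prove (\ref{main}) for all $M$, we show that a generating function of these matrix elements is rational and is fixed by its poles. Fixing form factors by their poles is a standard strategy, used for nested Bethe states in Ref.~\cite{Pozsgay}. The special feature of the paired problem is a set of extra zeros of the wave function, which makes the solution unique.

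\emph{Wave functions.} For $x_1<\dots<x_N$, a state is a function with values in the space of $N$ spins. When two neighbors meet, its triplet part must vanish and its singlet part must obey $(\partial_{j+1}-\partial_j)\Psi=-c\Psi$. The Bethe wave function is \cite{GY,Takahashi}
\begin{equation}
\Psi=\sum_{w\in S_N}\mathrm{sgn}(w)\,\mathcal B(\lambda|q_w)\,e^{i\sum_jq_{w_j}x_j},
\end{equation}
where the component of $\mathcal B$ with down spins at the places $y_1<\dots<y_M$ is
\begin{equation}
\mathcal B_y(\lambda|q)=\sum_{P\in S_M}\prod_{a<b}\frac{\lambda_{P_a}-\lambda_{P_b}-\eta}{\lambda_{P_a}-\lambda_{P_b}}
\prod_a\Big[\prod_{j<y_a}\big(q_j-\lambda_{P_a}+\tfrac\eta2\big)\prod_{j>y_a}\big(q_j-\lambda_{P_a}-\tfrac\eta2\big)\Big].
\label{B}
\end{equation}
This is a homogeneous polynomial of degree $M(N-1)$, symmetric in the $\lambda_\alpha$. Its triplet part at the places $j,j+1$ is symmetric in $q_j,q_{j+1}$, and its singlet part is $q_j-q_{j+1}+\eta$ times a symmetric function. The contact conditions therefore hold for arbitrary $q$ and $\lambda$.

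Since $\Psi$ is antisymmetric in the $q_j$, the ratio $\Phi=\Psi/\prod_{i<j}(q_i-q_j)$ is entire in $q$, $\lambda$ and $c$. Now let $\lambda_\beta=\lambda_\alpha+\eta$. The first product in (\ref{B}) then leaves only the terms in which the down spin $\alpha$ stands to the left of the down spin $\beta$. Every place $j$ lies to the right of $\alpha$ or to the left of $\beta$, and in either case it supplies the factor $q_j-\lambda_\alpha-\eta/2$. Hence $\Phi$ vanishes as soon as one $q_j$ equals $\lambda_\alpha+\eta/2$, which is the case in a paired state.

We choose $q=(q_1^+,q_1^-,q_2^+,\dots)$, for which $\prod_{i<j}(q_i-q_j)=\eta^M\prod_{\alpha<\beta}\lambda_{\alpha\beta}^2(\lambda_{\alpha\beta}^2+c^2)$. The zeros just found show that
\begin{equation}
\psi_\lambda=\frac{\Phi}{\prod_{\alpha<\beta}(\lambda_{\alpha\beta}^2+c^2)}
\end{equation}
is still \emph{entire} in $\lambda$ and $c$. It is symmetric in the $\lambda_\alpha$, and homogeneous of degree $-M(M-1)$ when $\lambda$, $c$ and $1/x$ are scaled together.

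A term of (\ref{B}) is nonzero only if each $q_\alpha^+$ precedes $q_\alpha^-$, with the down spin $\alpha$ at one of their places or in between. In particular, the terms of $\psi_\lambda$ whose first two momenta are $q_\alpha^+,q_\alpha^-$ add up to
\begin{equation}
\big(|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle\big)\,e^{i\lambda_\alpha(x_1+x_2)-c(x_2-x_1)/2}
\prod_{\beta\ne\alpha}a(\lambda_{\alpha\beta})\;\psi_{\lambda\setminus\lambda_\alpha}(x_3,\dots,x_N),\qquad
a(u)=\frac1{u(u-\eta)} .
\label{factor}
\end{equation}
Indeed, the first two places give $\eta$ times the singlet in (\ref{B}), and every other pair gives the factor $\lambda_{\alpha\beta}(\lambda_{\alpha\beta}-\eta)(\lambda_{\alpha\beta}+\eta)^2$. If the pair $\alpha$ comes last, the same formula holds with $a(-\lambda_{\alpha\beta})$.

The boson wave function with the same rapidities is
\begin{equation}
\varphi_\lambda=\sum_P\prod_{a<b}f(\lambda_{P_a}-\lambda_{P_b})\,e^{2i\sum_a\lambda_{P_a}x_a},\qquad
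f(u)=\frac{u+\eta}{u}=(u^2+c^2)\,a(u).
\label{boson}
\end{equation}
It is entire, symmetric and of degree zero.

\emph{Generating function.} Let $Q$ be the number of up spins in $x>0$, and define
\begin{equation}
O_M=\int_{x_1<\dots<x_N}\psi_\mu^\dagger\,z^Q\,\psi_\lambda .
\end{equation}
The bra is continued analytically from real $\mu$ and $c$. The integral is taken with a factor $e^{-\epsilon\sum|x_j|}$ and continued to $\epsilon=0$, which amounts to dropping all terms at infinity. We define $O_M^B$ in the same way from $\varphi$, with $Q$ counting the bosons in $x>0$. We shall prove that
\begin{equation}
O_M=\frac{(2c)^M}{\prod_{\alpha,\beta}[(\lambda_\alpha-\mu_\beta)^2+c^2]}\;O_M^B .
\label{identity}
\end{equation}

\emph{Poles.} The integrand is a finite sum of exponentials, so $O_M$ is a rational function. The coefficients of these exponentials have poles, for instance at $\lambda_{\alpha\beta}=0$ or $\pm\eta$, but $O_M$ has none there. To see this, note that $\psi_\lambda$ is entire and grows at most exponentially in $x$, locally uniformly in the parameters. For large $\epsilon$ the integral is then analytic, so the rational function cannot have poles whose position is independent of $\epsilon$.

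The remaining denominators arise from integrating over the $r$ outermost coordinates on the left or on the right of the origin. Because $q_\alpha^+$ precedes $q_\alpha^-$, they are
\begin{equation}
\pm i\Big(\sum_\alpha m_\alpha\lambda_\alpha-\sum_\beta m'_\beta\mu_\beta\Big)+\frac{\nu c}2 ,
\label{denom}
\end{equation}
with the upper sign on the left. Here $m_\alpha,m'_\beta\in\{0,1,2\}$ count the members of each pair among these $r$ momenta, and $\nu$ is the number of $m$'s and $m'$'s equal to one.

Two different denominators on the same side are never proportional. This would require all $m$'s and $m'$'s to double, which changes $\nu>0$ into $\nu=0$. Two denominators on opposite sides are proportional only if $\nu=0$ and both involve the same complete pairs, which cannot happen within one term. All poles are therefore simple.

Most of them cancel. Collect the terms in which the first $r$ coordinates are negative and carry given sets of ket and bra momenta, the order of the other momenta being fixed. In these coordinates, ket and bra are eigenfunctions of the $r$-particle Hamiltonian, with energies $E$ and $E'$. The factor $z^Q$ does not act on their spins. By Green's identity, $E-E'$ times the integral over $x_1<\dots<x_r<X$ equals a boundary term at $x_r=X$, since the contact terms cancel. The boundary term involves only $r-1$ integrations and does not contain the denominator (\ref{denom}).

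The pole thus survives only if $E-E'$ vanishes identically on it, and the same holds on the right. At $c=0$ we have $E-E'=\sum m_\alpha\lambda_\alpha^2-\sum m'_\beta\mu_\beta^2$. Such a quadratic form has a linear factor only if its rank is at most two. Hence just one $\lambda_\alpha$ and one $\mu_\beta$ are involved, with $r=1$ or $r=2$, and
\begin{equation}
O_M=\frac{P_M}{\prod_{\alpha,\beta}(\lambda_\alpha-\mu_\beta)[(\lambda_\alpha-\mu_\beta)^2+c^2]} .
\label{form}
\end{equation}
Here $P_M$ is a polynomial in $\lambda,\mu,c$, symmetric in each set of rapidities. The degree of $O_M$ is $-2M(M-1)-2M=-2M^2$, so $P_M$ is homogeneous of degree $M^2$. For the bosons, the same argument gives $O_M^B=P_M^B/\prod(\lambda_\alpha-\mu_\beta)$, with a polynomial $P_M^B$ of degree $M^2-M$.

\emph{Residues.} The pole at $d=\lambda_M-\mu_M=0$ comes from the terms in which these two pairs both come first or both come last. In the first case, Eq.~(\ref{factor}) leads to the integral
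\[
2\int_{x_1<x_2<X}e^{id(x_1+x_2)-c(x_2-x_1)}=\frac{e^{2idX}}{id\,(c+id)},
\]
with residue $1/ic$. In the second case the sign is reversed, and the up spin of the pair gives a factor $z$. With $\lambda_M=\mu_M=\xi$, and using $\overline{a(u)}=a(-u)$, we find
\begin{equation}
\mathrm{Res}\,O_M=\frac1{ic}\Big[\prod_{\beta<M}a(\xi-\lambda_\beta)a(\mu_\beta-\xi)
-z\prod_{\beta<M}a(\lambda_\beta-\xi)a(\xi-\mu_\beta)\Big]O_{M-1},
\label{rec}
\end{equation}
where $O_0=1$. The boson overlap obeys the same recursion with $f$ in place of $a$ and $1/2i$ in place of $1/ic$. Since $f(u)=(u^2+c^2)a(u)$, the right-hand side of (\ref{identity}) satisfies (\ref{rec}).

\emph{Uniqueness.} Suppose that (\ref{identity}) holds for $M-1$ pairs. Then $P_M-(2c)^MP_M^B$ vanishes at $\lambda_M=\mu_M$, and by symmetry whenever $\lambda_\alpha=\mu_\beta$. Being of degree $M^2$, it equals $\prod_{\alpha,\beta}(\lambda_\alpha-\mu_\beta)$ times a constant that depends only on $z$.

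To find the constant, put $c=0$. Then $\psi_\lambda$ is an eigenfunction of the free Hamiltonian and hence analytic in all coordinates. It is therefore given everywhere by one and the same sum of plane waves with wave numbers $\lambda_\alpha$, possibly with polynomial coefficients. The weight $z^Q$ does not depend on the positions of the down spins. Integrating one of them over the whole line gives zero for $\lambda_\alpha\ne\mu_\beta$. Thus $P_M=0$ at $c=0$, the constant vanishes, and (\ref{identity}) is proved.

\emph{Density.} Moving the boundary of the counting region from $0$ to $X$ multiplies $O_M$ by $e^{-ikX}$. Differentiation with respect to $X$ gives
\begin{equation}
\langle\psi_\mu|n_\uparrow(0)|\psi_\lambda\rangle=ik\,\partial_zO_M\big|_{z=1},
\end{equation}
and likewise for the bosons. The proof is unchanged if $Q$ counts down spins, which accounts for the factor two in (\ref{main}). Appendix A shows that these expressions are also the matrix elements on a ring, and that the norms obey
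\begin{equation}
\|\psi_\lambda\|^2=\frac{(2c)^M}{\prod_{\alpha,\beta}(\lambda_{\alpha\beta}^2+c^2)}\,\|\varphi_\lambda\|^2 .
\label{norm}
\end{equation}
Dividing (\ref{identity}) by the norms gives (\ref{main}).

The boson overlap is Slavnov's determinant \cite{Slavnov}, which in our normalization reads (see Appendix A)
\begin{align}
O_M^B&=\frac{\det\Omega}{(2i)^M}\prod_{\alpha<\beta}\frac{\lambda_{\alpha\beta}^2+c^2}{\lambda_{\alpha\beta}\,\mu_{\alpha\beta}},\label{slavnov}\\
\Omega_{\alpha\beta}&=\frac1{\lambda_\alpha-\mu_\beta}\left[
\frac{\prod_{j\ne\beta}(\mu_j-\lambda_\alpha+\eta)}{\prod_{j\ne\alpha}(\lambda_j-\lambda_\alpha+\eta)}
-z\,\frac{\prod_{j\ne\beta}(\lambda_\alpha-\mu_j+\eta)}{\prod_{j\ne\alpha}(\lambda_\alpha-\lambda_j+\eta)}\right].\nonumber
\end{align}
The boson norm is $\|\varphi_\lambda\|^2=2^{-M}\det G_\lambda\prod_{\alpha<\beta}(1+c^2/\lambda_{\alpha\beta}^2)$, where $(G_\lambda)_{\alpha\beta}=2\pi\,\partial I_\alpha/\partial\lambda_\beta$ is the Jacobian of (\ref{bethe}) \cite{Korepin}. The sound spectrum is therefore
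\begin{equation}
S_p(k,\omega)=4k^2L\sum_\mu R^2\,
\frac{|\partial_z\det\Omega|^2_{z=1}}{\det G_\lambda\det G_\mu}
\prod_{\alpha<\beta}\frac{\lambda_{\alpha\beta}^2+c^2}{\mu_{\alpha\beta}^2+c^2}\;\delta(\omega-\omega_\mu),
\label{Sexact}
\end{equation}
where $\mu$ runs over the real solutions of (\ref{bethe}) with momentum $k$. All determinants have size $M$. With $R=1$ and $c<0$, this is the known formula for the BEC side \cite{Caux}, so that one expression now covers the whole crossover.

\subsection{Damping of the sound mode}

Let $D(u)$ be the sum of the indicator functions of the intervals from $\lambda_\alpha$ to $\mu_\alpha$, each counted with the sign of $\mu_\alpha-\lambda_\alpha$. Its Fourier transform satisfies $it\hat D(t)=\sum_\alpha(e^{i\mu_\alpha t}-e^{i\lambda_\alpha t})$ and $\hat D(0)=k/2$. Inserting $\ln(1+u^2/c^2)=2\int_0^\infty e^{-ct}(1-\cos ut)\,dt/t$ into (\ref{main}) gives
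\begin{equation}
R=\exp\Big[-\int_0^\infty dt\;t\,e^{-ct}\,|\hat D(t)|^2\Big]\le1 .
\label{Rint}
\end{equation}
Hence, at every coupling and wave number,
\begin{equation}
S(k,\omega)\le S_B(k,\omega)\qquad(\omega<\Delta).
\label{ineq}
\end{equation}
The internal structure of the pairs can only remove weight from this part of the spectrum.

In the thermodynamic limit the ground state fills an interval $|\lambda|<\lambda_F$, whose indicator function we call $\chi$. An excited state is specified by particle-hole excitations $\lambda_h\to\lambda_p$. Let $D_0$ be the sum of their signed indicator functions. Linearizing (\ref{bethe}) in the displacements of the other rapidities gives the usual backflow equation
\begin{equation}
D+\chi KD=D_0 ,
\label{backflow}
\end{equation}
where $K$ denotes convolution with $c/[\pi(u^2+c^2)]$. Equations (\ref{Rint}) and (\ref{backflow}) determine $R$ for any such state.

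\emph{Long wavelengths.} If the particle-hole excitations carry momenta $k_i$, Appendix B shows that
\begin{equation}
1\ge R^2\ge\exp\Big[-4.1\,\Big(\frac{\sum_i|k_i|}{\gamma n}\Big)^2\Big],
\label{bound}
\end{equation}
uniformly in the coupling. Within the sound peak $\sum|k_i|\simeq|k|$. For $k\ll|\gamma|n$, the peak in $S_p$ is therefore that of point bosons, up to a relative error of order $(k/\gamma n)^2$. This holds even in the BCS limit, where the wavelength may be exponentially shorter than the size $\propto e^{\pi^2/2|\gamma|}$ of a Cooper pair.

We can now compare with Ref.~\cite{PZ}. For a spinless Galilean liquid, the line at $k\to0$ is known to be a rectangle \cite{Pustilnik,Pereira,RMP}. For bosons of mass $2m$, its half-width is $\alpha\hbar k^2/2m$ with
\begin{equation}
\alpha=\frac14\sqrt{\frac{2v_c}{v_F}}\Big(1+\frac{\partial\ln v_c}{\partial\ln n}\Big),
\end{equation}
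where $v_c$ is the sound velocity and $v_F=\hbar k_F/m$. Equation (\ref{bound}) carries this known result over to the paired Fermi gas, and so justifies at small $k$ the effective-mass form used in Ref.~\cite{Cui}. One has $\alpha=1/2$ at unitarity and $\alpha=1/\sqrt2$ in the BCS limit. The coefficient of Ref.~\cite{PZ} is $\alpha_\zeta=\sqrt{\pi/2-1}\;\alpha$. It thus has the correct dependence on the coupling, but describes neither the shape of the line nor its exact width.

\emph{Threshold.} For $0<k<2k_F$, the lowest state is obtained by moving one pair from $\lambda_h$ to $\lambda_F$ \cite{Shamailov}. Let $\omega_-(k)$ be its energy and $R_-(k)$ the corresponding value of $R$. The states just above it differ from it only by soft excitations at the Fermi points. By Appendix B, their effect on $R$ vanishes with their total absolute momentum, so that
\begin{equation}
\frac{S_p(k,\omega)}{S_B(k,\omega)}\to R_-^2(k)\qquad\text{as}\quad\omega\to\omega_-(k).
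\label{edge}
\end{equation}
The two gases therefore have the same threshold exponent, in agreement with the phenomenological theory \cite{RMP}. Equation (\ref{edge}) also fixes the ratio of the amplitudes, which that theory leaves open. The same ratio applies to the algebraic tail that the threshold produces in the decay of a density wave.

In the BCS regime this factor is a large effect. When both $k$ and $2k_F-k$ are much larger than $|\gamma|n$, Eq.~(\ref{backflow}) can be solved asymptotically (Appendix B), with the result
\begin{equation}
R_-^2(k)\simeq C\,\frac{|\gamma|n}{k},\qquad
C=2^{2/3}\sqrt{\frac2\pi}\;e^{6\zeta_R'(-1)}\approx0.469 ,
\label{BCS}
\end{equation}
where $\zeta_R$ is the Riemann zeta function. Together with (\ref{bound}), this shows that $|\gamma|n$ is the wave number at which the description by point bosons fails.

\emph{Vicinity of the resonance.} For $k\sim k_F$, $\omega\sim\epsilon_F$ and large $c$, we may use $|\hat D|^2=k^2/4+O(t^2)$ in (\ref{Rint}). This gives
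\begin{equation}
S=S_B\Big[1-\frac{k^2}{2\gamma^2n^2}+O(\gamma^{-4})\Big]
\label{kink}
\end{equation}
on the Fermi side, whereas $S=S_B$ on the BEC side. The energies and the boson matrix elements are analytic in $1/\gamma$ at the resonance. The spectral weights of the crossover are not, since their second derivative jumps. Because the correction in (\ref{kink}) is independent of $\omega$, the normalized line shape continues smoothly through third order in $1/\gamma$.

\subsection{Viscosity}

At zero temperature, the viscosity is the spectral function \cite{Taylor}
\begin{equation}
\zeta(\omega)=\pi m^2\omega^3\lim_{k\to0}\frac{S(k,\omega)}{k^4}.
\end{equation}
For $\omega<\Delta$ it is given exactly by (\ref{Sexact}), and (\ref{ineq}) implies $\zeta\le\zeta_B$. Particle and momentum conservation relate the density to the stress, whose integral for the bosons is $2H_B-V$, with $V$ the interaction energy. Therefore
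\begin{equation}
\zeta(\omega)=\frac\pi{\omega L}\sum_{\mu\ne\lambda}R^2\,|\langle\mu|V|\lambda\rangle_B|^2\,\delta(\omega-\omega_\mu),
\label{zeta}
\end{equation}
where the sum is over states of zero momentum.

To leading order in $1/|\gamma|$, only two pairs change their state. For $\omega\sim\epsilon_F$ this is perturbation theory about the Tonks-Girardeau gas, while for $\omega\gg\epsilon_F$ the collision is too short-ranged to involve a third pair. The relative wave function of two bosons is $\sqrt{2/L}\cos(p|x|+\delta)$, with $p=|\lambda_{12}|$ and $\tan\delta=c/p$. For a transition $p\to p'$, which has $\omega=p'^2-p^2$, this gives
\begin{equation}
|V|^2=\frac{16c^2p^2p'^2}{L^2(p^2+c^2)(p'^2+c^2)},\qquad
R=\frac{c^4(p^2+c^2)(p'^2+c^2)}{[c^2+(p-p')^2/4]^2\,[c^2+(p+p')^2/4]^2}.
\end{equation}

The sum over states in (\ref{zeta}) becomes $(L/2\pi)^3\int dP\,dp\,dp'$, where $P$ is the total momentum of the two pairs. Both must start inside the Fermi sea and end outside it. This restricts $P$ to an interval of length $4[\min(k_F-p,p'-k_F)]_+$, where $[x]_+=\max(x,0)$. Since $p<k_F\ll c$, we obtain
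\begin{align}
\zeta(\omega)&=\zeta_0(\omega)\,\frac{1+w/2}{(1+w/8)^8},\qquad w=\frac{\hbar\omega}{\epsilon_b}<1,\label{zetastrong}\\
\zeta_0(\omega)&=\frac4{\pi^2c^2\omega}\int_0^{k_F}dp\;p^2p'\,[\min(k_F-p,p'-k_F)]_+,\qquad p'=\sqrt{p^2+\omega}.\nonumber
\end{align}
The function $\zeta_0$ is the strong coupling viscosity of point bosons \cite{Tanaka}. With units restored, it behaves as
\begin{equation}
\zeta_0\simeq\frac{\pi\hbar n}{32\gamma^2}\,\frac{\hbar\omega}{\epsilon_F}\quad(\hbar\omega\ll\epsilon_F),\qquad
\zeta_0\simeq\frac{\pi\hbar n}{24\gamma^2}\sqrt{\frac{\epsilon_F}{\hbar\omega}}\quad(\hbar\omega\gg\epsilon_F).
\end{equation}
The second factor in (\ref{zetastrong}) is new. It contains the exact four-fermion dynamics of a collision between two pairs, and it replaces the factor $1/(1+w/2)$ of point bosons. As scale invariance requires, $\zeta$ vanishes at unitarity. The $k^2$ width of the sound line at $T=0$ should therefore not be read as a viscosity.

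\section{Summary}

We have shown that density matrix elements between paired states of the attractive 1D Fermi gas equal those of point bosons times the product $R$ of Eq.~(\ref{main}). This gives the sound spectrum below the pair-breaking threshold for all wave numbers and couplings, in the same form in which it is known on the BEC side. It also yields the inequality (\ref{ineq}), the uniform bound (\ref{bound}), the threshold amplitudes (\ref{edge}) and (\ref{BCS}), and the viscosity (\ref{zetastrong}).

The result has limits. At general $k$ and $\gamma$, Eq.~(\ref{Sexact}) is a sum over Bethe states, which we have not evaluated numerically. It omits final states with broken pairs, and these become accessible at low frequency in the BCS limit. The identity (\ref{main}) holds for any paired initial state and so applies to a thermal gas of pairs, but thermally broken pairs are not included. Finally, we have treated the homogeneous gas. For Bragg experiments in a trap, Eq.~(\ref{Sexact}) can serve as the input of a local density average.

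\appendix

\section{Line vs. ring}

For a product of exponentials, with terms at infinity dropped, repeated integration gives
\begin{equation}
\int_{0<x_1<\dots<x_N<L}=\sum_{r=0}^N\;\int_{0<x_1<\dots<x_r}\;\int_{x_{r+1}<\dots<x_N<L}.
\label{split}
\end{equation}
Let the ket be an exact periodic Bethe state, with momenta not yet of the form (\ref{string}). Let the bra obey a twisted boundary condition, such that the integrand is multiplied by a phase $z$ when an up spin is moved from $x$ to $x-L$. Shifting the last $N-r$ coordinates in (\ref{split}) by $-L$ turns the overlap on the ring into $z^{-M}$ times the overlap on the line. For $z=1$ and one particle fixed at the origin, the same step shows that the density matrix elements on the ring and on the line agree.

For independent momenta, the argument based on Green's identity leaves only the poles at which one momentum of the ket equals one of the bra. The line expressions are thus regular at (\ref{string}) for $\lambda_\alpha\ne\mu_\beta$, and the exponentially small string deviations may be dropped. To obtain the norm, take the bra with the same quantum numbers as the ket and let $z\to1$. The twisted form of (\ref{bethe}) is the same for pairs and for bosons, so (\ref{identity}) gives (\ref{norm}).

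For completeness we verify (\ref{slavnov}). Its poles at $\lambda_{\alpha\beta}=0$ and $\mu_{\alpha\beta}=0$ cancel, because two rows or two columns of $\Omega$ coincide. At $\lambda_j=\lambda_\alpha+\eta$, the rows $\alpha$ and $j$ are both singular. Their residues are both proportional to $1/[(\lambda_\alpha-\mu_\beta)(\lambda_\alpha-\mu_\beta+\eta)]$, so $\det\Omega$ has at most a simple pole, which the prefactor cancels. Hence (\ref{slavnov}) is a symmetric polynomial of degree $M^2-M$ divided by $\prod(\lambda_\alpha-\mu_\beta)$.

At $\lambda_M=\mu_M$ only $\Omega_{MM}$ is singular, and its minor is the matrix for $M-1$ bosons. The residue of $\Omega_{MM}$, multiplied by the prefactor, gives the boson version of (\ref{rec}). This fixes the polynomial, since a nonzero polynomial of degree less than $M^2$ cannot vanish on all the planes $\lambda_\alpha=\mu_\beta$.

\section{Estimates for $R$}

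Write $\|g\|^2=\int_0^\infty|\hat g|^2dt=\pi\int g^2du$ and $\|g\|_*^2=\int_0^\infty te^{-ct}|\hat g|^2dt$. Then $-\ln R=\|D\|_*^2$ and $\|g\|_*^2\le\|g\|^2/(ec)$. The operator $K$ has the Fourier symbol $e^{-c|t|}>0$, so $(1+\chi K\chi)^{-1}$ has norm at most one.

\emph{Proof of (\ref{bound}).} Let $\ell=\sum|\lambda_p-\lambda_h|$, so that $|\hat D_0|\le\ell$. From (\ref{backflow}),
\[
D-D_0=-(1+\chi K\chi)^{-1}\chi KD_0,\qquad \|D-D_0\|^2\le\|KD_0\|^2\le\frac{\ell^2}{2c}.
\]
Since $\|D_0\|_*\le\ell/c$, it follows that
\begin{equation}
\|D\|_*\le\Big(1+\frac1{\sqrt{2e}}\Big)\frac\ell c .
\label{normbound}
\end{equation}

The momentum of one excitation is $k_i=2\int_{\lambda_h}^{\lambda_p}Z$, where $Z+K\chi Z=1$. This equation can be rewritten as $Z=\frac12+\frac K{1+K}(1-\chi)Z$. The symbol of $K/(1+K)$ is $e^{-c|t|/2}/[2\cosh(ct/2)]$, so its kernel is positive, with integral $1/2$. Iteration gives $Z\ge1/2$. Hence $\ell\le\sum|k_i|$, and (\ref{bound}) follows from $2(1+1/\sqrt{2e})^2<4.1$.

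Equation (\ref{backflow}) is linear. By (\ref{normbound}), adding soft excitations to any state therefore changes $\|D\|_*$ by at most $1.43\sum|k_i|/c$, where the sum runs over the added excitations. This is the statement used in (\ref{edge}).

\emph{Proof of (\ref{BCS}).} Set $c=1$. Now $D_0$ is the indicator function of $[\lambda_h,\lambda_F]$, an interval of length $\ell$, and we let both $\ell$ and $2\lambda_F-\ell$ tend to infinity. The difference $r=D-D_0/2$ obeys
\[
(1+\chi K\chi)\,r=\chi\,[s(u-\lambda_h)-s(u-\lambda_F)],\qquad s=\tfrac12(1-K)\theta ,
\]
where $\theta$ is the step function and $s$ is square integrable.

We solve for the first source on the whole line, and for the second on the half-line $u<\lambda_F$. The sum of these two solutions satisfies the equation up to tails of square integrable functions. It therefore differs from $r$ by $o(1)$ in the norm $\|\cdot\|$. The corresponding approximation to $D$ is
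\[
\hat D(t)=\frac{e^{i\lambda_Ft}g_e(t)-e^{i\lambda_ht}g_b(t)}{it},\qquad
g_b=\frac1{1+e^{-|t|}},\qquad g_e=\frac1{W(0)W(t)} .
\]
Here $W$ is the Wiener-Hopf factor defined by $W(t)W(-t)=|W(t)|^2=1+e^{-|t|}$, so that $|g_e|^2=g_b/2$. Because $t\hat D$ is bounded, the Cauchy-Schwarz inequality shows that the error in $\|D\|_*^2$ is also $o(1)$.

We now write
\[
t^2|\hat D|^2=\tfrac12(1-\cos\ell t)+\tfrac12\big(g_b-\tfrac12\big)+\big(g_b^2-\tfrac14\big)
-2\,\mathrm{Re}\big[\big(g_eg_b-\tfrac14\big)e^{i\ell t}\big]
\]
and integrate with the weight $e^{-t}/t$. The first term gives $\frac14\ln(1+\ell^2)$, and the last tends to zero by the Riemann-Lebesgue lemma. The other two are Mellin transforms. With $A(x)=(1-2^{1-x})\zeta_R(x)$, they equal
\[
\tfrac12A'(0)=\tfrac14\ln\frac\pi2,\qquad A'(-1)=-3\zeta_R'(-1)-\tfrac13\ln2 .
\]
Thus $R_-^2\simeq C/\ell$, with $C$ as in (\ref{BCS}). Finally, $\chi Z$ solves (\ref{backflow}) for $D_0=\chi$, so the equation for $r$ shows that $\|\chi(Z-\frac12)\|$ is bounded. Hence $k=2\int D_0Z=\ell+O(\sqrt\ell)$, which completes the derivation.

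\end{document}
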